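# Exceptional times for the number of types in generalized Fleming–Viot processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Fleming–Viot process with infinitely-many-alleles mutation carries infinitely many types at each fixed time. Schmuland showed that, in the diffusion case and for small mutation rates, there are random times at which only finitely many types remain. For processes with jumps, the existence of such times had been decided only in the beta case. We decide it for every $\Lambda$-Fleming–Viot process by an integral test, and we characterize by a capacity the sets of times that contain an exceptional one. For every $\Xi$-Fleming–Viot process we locate the critical mutation rate and find the Hausdorff dimension of the exceptional set. At the critical rate, jumps can create exceptional times that the diffusion does not have. We also find the multifractal spectrum, in time, of the number of types in a large sample. The proofs compare the genealogy at small times with a continuous-state branching process.

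## 1. Introduction

Fleming–Viot processes model the frequencies of genetic types in a large population of constant size. Random reproduction eliminates types, and mutation supplies new ones. When every mutation creates a type not seen before, the population carries infinitely many types at each fixed time. There may nevertheless be random instants at which only finitely many remain.

To define the processes, let $\Delta$ be the set of sequences $x_1\ge x_2\ge\cdots\ge0$ with $|x|=\sum_i x_i\le1$, and put $\sigma(x)=\sum_i x_i^2$. Given a nonzero finite measure $\Xi$ on $\Delta$, write
$$c=\Xi(\{0\}),\qquad \nu(dx)=\sigma(x)^{-1}\mathbf 1_{\{x\ne0\}}\,\Xi(dx).$$
The $\Xi$-Fleming–Viot process $(\rho_t,t\ge0)$ with mutation rate $\theta>0$ takes its values in the probability measures on $[0,1]$, and evolves by three mechanisms [6, 8, 9].

- Wright–Fisher resampling takes place at rate $c$.
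- At rate $\nu(dx)$, the state $\rho$ is replaced by $(1-|x|)\rho+\sum_i x_i\delta_{U_i}$, where the $U_i$ are independent with law $\rho$.
- Each individual mutates at rate $\theta$ to a type chosen uniformly from $[0,1]$.

The initial state is arbitrary. The genealogy is the $\Xi$-coalescent [19, 23]. When $\Xi$ is carried by sequences $(x,0,0,\dots)$, we identify it with a measure $\Lambda$ on $[0,1]$, and the genealogy is the $\Lambda$-coalescent [20, 21].

Our subject is the set of *exceptional times*
$$\mathcal E=\{t>0:\rho_t\text{ is a finite sum of point masses}\}.$$
A reproduction event in which finitely many parents replace everyone is trivially exceptional. We therefore assume throughout that
$$\Xi(\{x:x_1+\dots+x_k=1\text{ for some }k\})=0. \tag{1}$$
For a measure $\Lambda$, this means $\Lambda(\{1\})=0$.

Schmuland [22] proved that the diffusion, for which $\Xi=c\delta_0$, has exceptional times if and only if $2\theta<c$. J. Berestycki, Döring, Mytnik and Zambotti [5] took up the question for processes with jumps. They showed that there are no exceptional times, whatever the value of $\theta$, when $\Lambda$ is the Beta$(2-\alpha,\alpha)$ distribution with $1<\alpha<2$. Their proof uses an exact time change to a branching process, which is special to the beta family [7]. To our knowledge, these are the only cases in which the question has been settled.

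Our approach comes from the work of Berestycki, Berestycki and Schweinsberg [4]. They obtained the small-time behavior of beta coalescents from the Laplace exponents of a continuous-state branching process (CSBP), and passed to other coalescents by coupling Poisson constructions. The same exponents give laws of large numbers for much more general coalescents [2, 18]. An exceptional time, however, is a large deviation, and to decide the critical case we need its probability up to a constant factor. We show that the CSBP provides an estimate of this precision.

### 1.1. Existence of exceptional times

The relevant branching mechanism is
$$\psi(q)=\frac c2q^2+\int_\Delta\sum_i\big(e^{-qx_i}-1+qx_i\big)\,\nu(dx).$$
The ratio $\psi(q)/q^2$ is nonincreasing, with limit $\Xi(\Delta)/2$ at zero and limit $c/2$ at infinity. Define
$$h(q)=\exp\Big(\theta\int_1^q\frac{y\,dy}{\psi(y)}\Big),\qquad q>0.$$
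When $c>0$ we put $p=2\theta/c$, so that $h(q)=q^{p+o(1)}$ as $q\to\infty$. Some of our results use the following condition of Schweinsberg [23], which holds for every $\Lambda$:
$$\nu(\{x:|x|>1-\varepsilon\})<\infty\quad\text{for some }\varepsilon>0. \tag{2}$$

**Theorem 1.1.** *Assume (2). If*
$$\int_1^\infty\frac{h(q)}{q^2}\,dq<\infty, \tag{3}$$
*then $\mathcal E$ is almost surely dense in $(0,\infty)$. Otherwise $\mathcal E$ is almost surely empty.*

For the diffusion, $h(q)=q^p$ and we recover Schmuland's theorem. If $c=0$, then $h$ grows faster than any power and (3) fails, which contains the result of [5].

The case $2\theta=c$ depends on the small jumps. Suppose that $\Lambda(\{0\})=2\theta$ and $\Lambda((0,x])\sim A/\log(1/x)$ as $x\downarrow0$. Then $\psi(q)/q^2-c/2\sim A/(2\log q)$, and so $h(q)=q(\log q)^{-A/c+o(1)}$. Thus exceptional times exist if $A>c$ and do not exist if $A<c$.

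Condition (3) has the form of Shepp's covering criterion [24]. It agrees with the criterion of Foucart and Uribe Bravo [12] for a CSBP with immigration to hit zero. In a branching population the families founded by different immigrants are independent, so Shepp's theorem applies directly. Here all families are driven by the same reproduction events.

The threshold $2\theta=c$ also occurs for fragmentation-coalescence processes in which blocks are shattered at rate $\theta$. See [17] for Kingman's coalescent, [11] for $\Lambda$-coalescents, and [13] for the duality with two-type Wright–Fisher processes. For a measure $\Lambda$, the location of the threshold is to be expected from those papers. The test at the threshold, the case of simultaneous mergers, and the finer results below appear to be new.

### 1.2. Hausdorff dimension and polar sets

Without (2), the small-time behavior of a $\Xi$-coalescent need not be governed by $\psi$; see [18, 23]. The critical mutation rate is nevertheless always the same.

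**Theorem 1.2.** *Let $\Xi$ satisfy (1). If $2\theta>c$, then $\mathcal E$ is almost surely empty. If $2\theta<c$, then almost surely*
$$\dim_H(\mathcal E\cap I)=1-2\theta/c$$
*for every nonempty open interval $I\subset(0,\infty)$. If $2\theta=c$, then almost surely $\mathcal E$ is empty or has dimension zero.*

Theorems 1.1 and 1.2 leave existence undecided only when $2\theta=c$ and (2) fails. We do not settle that case.

The next result identifies the deterministic sets that $\mathcal E$ meets. It is the analog of Kahane's theorem [15] on random coverings.

**Theorem 1.3.** *Assume (2) and $c>0$, and let $F\subset(0,\infty)$ be compact. If $F$ carries a probability measure $\mu$ with*
$$\iint h\big(1/|t-s|\big)\,\mu(ds)\,\mu(dt)<\infty,$$
*then $\mathcal E\cap F\neq\emptyset$ almost surely. Otherwise $\mathcal E\cap F=\emptyset$ almost surely.*

### 1.3. Number of types in a sample

The lookdown construction, recalled in Section 2, provides a sample from $\rho_t$ for all $t$ simultaneously. Let $K_n(t)$ be the number of types among its first $n$ members. At a fixed time, $K_n(t)$ is asymptotic in probability to $\log h(n)$ for $\Lambda$-coalescents that come down from infinity [3]. For $c>0$ this is $p\log n$ to first order, as in the Ewens sampling formula. Other growth rates occur at random times.

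**Theorem 1.4.** *Consider a $\Lambda$-Fleming–Viot process.*

*(i) If $c=0$, then almost surely $K_n(t)/\log n\to\infty$ for every $t>0$.*

*(ii) If $c>0$, then for $b\ge0$ define*
$$\mathcal E_b=\{t>0:K_n(t)/\log n\to b\},\qquad d(b)=1-p+b-b\log(b/p).$$
*If $d(b)>0$, then $\dim_H\mathcal E_b=d(b)$ almost surely. If $d(b)<0$, then $\mathcal E_b$ is almost surely empty.*

Note that $d(p)=1$, and that $d(0)=1-p$ is the dimension in Theorem 1.2. Part (ii) appears to be new even for the diffusion. We prove it by coupling $K_n$ with the covering numbers of Dvoretzky's model, whose spectrum was found by Barral and Fan [1].

Section 2 expresses $\mathcal E$ in terms of the genealogy, and Section 3 contains the couplings. Section 4 makes the comparison with branching processes. Theorems 1.1, 1.2 and 1.3 are proved in Section 5, and Theorem 1.4 in Section 6. The letter $C$ denotes a constant that may change from line to line, and $\asymp$ means that the ratio of the two sides is bounded away from zero and infinity.

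## 2. The lookdown construction

For $x\in\Delta$, color the positive integers independently, using color $i$ with probability $x_i$ and no color with probability $1-|x|$. Let $P_x$ be the law of the partition whose blocks are the color classes and the uncolored singletons. Let $\pi_{ij}$ be the partition whose only nontrivial block is $\{i,j\}$. Write $Y_n=Y_n(\pi)$ for the number of blocks of $\pi$ that meet $\{1,\dots,n\}$.

We use two independent Poisson processes. *Reproduction points* $(t,\pi)$ have intensity
$$dt\otimes\Big(c\sum_{i<j}\delta_{\pi_{ij}}+\int P_x\,\nu(dx)\Big).$$
By (1), every such $\pi$ has infinitely many blocks. *Mutation points* $(t,k)$ arrive at rate $\theta$ for each $k\ge1$, and carry independent uniform labels.

At each level $i\ge1$ there is a particle with type $\xi_i(t)$. The initial types are independent with law $\rho_0$. At a mutation point $(t,k)$, the type at level $k$ is replaced by the label. At a reproduction point $(t,\pi)$, the blocks of $\pi$ are ordered by their least elements, and every level in the $j$th block receives the type $\xi_j(t-)$.

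This is the construction of Donnelly and Kurtz [9], extended to simultaneous births in [8], with the order-preserving rule of [10, 14]. We use two standard facts about it. First, the ancestry of the particles alive at a fixed time is a $\Xi$-coalescent. Second, the de Finetti measures of the sequences $(\xi_i(t))_{i\ge1}$ have a càdlàg version $(\rho_t)$, which is the $\Xi$-Fleming–Viot process, and
$$\text{given }(\rho_s,s\le t),\text{ the types }\xi_i(t)\text{ are independent with law }\rho_t. \tag{4}$$

The first $n$ levels are affected only by mutation points with $k\le n$ and reproduction points with $Y_n<n$. These points arrive at rate at most $\theta n+\binom n2\Xi(\Delta)$. Call an interval $[jn^{-6},(j+1)n^{-6}]$ an *$n$-cell*. The probability that some $n$-cell in $[0,T]$ contains two such points is $O(n^{-2})$. Hence, almost surely, for every $T$ and all large $n$,
$$\text{for each }t\le T,\ (\xi_i(t))_{i\le n}\text{ equals its value at an endpoint of an $n$-cell containing }t. \tag{5}$$

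**Lemma 2.1.** *Almost surely, for all $t>0$, we have $t\in\mathcal E$ if and only if the particles carry finitely many types at time $t$.*

**Proof.** Let $\tau$ be a stopping time for the usual augmentation of the filtration of $\rho$. Approximate $\tau$ from above by discrete stopping times, and use (4) and right-continuity. We find that on $\{\tau<\infty\}$, given $\rho_\tau$, the types $\xi_i(\tau)$ are independent with law $\rho_\tau$.

We claim that almost surely $n^{-1}\sum_{i\le n}\delta_{\xi_i(t)}\to\rho_t$ weakly for all $t$. The jump times of $\rho$ are exhausted by countably many stopping times, so the claim holds at those times. For a continuous test function, (4), Hoeffding's inequality and the Borel–Cantelli lemma give convergence uniformly over the endpoints of the $n$-cells in $[0,T]$. By (5), the claim follows at all continuity times of $\rho$. In particular, if the particles carry finitely many types at time $t$, then $t\in\mathcal E$.

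For the converse, let $\varphi\ge0$ be continuous, let $r$ be rational, and put $\tau=\inf\{t\ge r:\rho_t(\varphi)=0\}$. On $\{\tau<\infty\}$ we have $\rho_\tau(\varphi)=0$, so almost surely $\varphi(\xi_i(\tau))=0$ for all $i$. This holds simultaneously for all rational $r$ and all $\varphi$ in a countable family of tent functions.

Now suppose that a particle has type $a$ at time $t$ and did not mutate at time $t$. Its ancestors have type $a$ throughout $[r,t]$ for some rational $r<t$. If $a$ were outside the support of $\rho_t$, some $\varphi$ in the family would satisfy $\varphi(a)>0$ and $\rho_t(\varphi)=0$. Then $\tau\in[r,t]$, which is a contradiction. Thus, with at most one exception, the types carried at time $t$ lie in the support of $\rho_t$. $\square$

For $s\le t$, the ancestors at time $s$ of the first $n$ particles at time $t$ occupy an initial segment of levels. Denote its length by $N_n(s,t)$. It is obtained by applying to $n$ the maps $m\mapsto Y_m(\pi)$ of the reproduction points in $(s,t]$, in reverse order of time. Put $N_\infty=\sup_nN_n$ and
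$$Z_n(s)=\{t\ge s:\text{there is no mutation point }(u,k)\text{ with }s<u<t\text{ and }k\le N_n(u,t)\},$$
$$Z(s)=\bigcap_nZ_n(s),\qquad \mathcal Z=\bigcup_{s\in\mathbb Q,\ s\ge0}\big(Z(s)\setminus\{s\}\big).$$
Let $(N_t)$ be the block counting process of the $\Xi$-coalescent, started from $n$ under $P_n$. Conditioning on the reproduction points gives
$$P(t\in Z_n(s))=a_n(t-s),\qquad\text{where}\quad a_n(t)=E_n\Big[\exp\Big(-\theta\int_0^tN_u\,du\Big)\Big]. \tag{6}$$

**Lemma 2.2.** *Almost surely the following hold for all $n$ and $s$.*

*(a) The set $Z_n(s)$ is closed.*

*(b) If $t\in Z_n(s)$ and $s\le s'\le t$, then $t\in Z_n(s')$.*

*(c) If $\tau\in Z(s)$ is not a mutation time, then $Z_n(\tau)\subset Z_n(s)$.*

**Proof.** Membership in $Z_n(s)$ changes only at the locally finite set of points that affect the first $n$ levels. At a reproduction time $t$, the numbers $N_n(u,\cdot)$ can only decrease, and they are constant just after $t$. At a mutation time $t$, membership is the same as just before $t$, and it fails just after $t$. This proves (a). Part (b) is immediate. Part (c) holds because, for $u<\tau\le t$, we have $N_n(u,t)=N_m(u,\tau)$ with $m=N_n(\tau,t)$. $\square$

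**Lemma 2.3.** *Almost surely $\mathcal E\subset\mathcal Z$, with equality if $c>0$.*

**Proof.** Suppose $t>0$ and $t\notin\mathcal Z$. Then there are mutations at times $u_j\uparrow t$, with $u_j<t$, on the ancestral lines of levels $i_j$ at time $t$. Each line carries finitely many mutations. So we may take the $i_j$ distinct, and different from any level that mutates at time $t$. The type $\xi_{i_j}(t)$ was then created during $[u_j,t)$. Since labels are distinct, infinitely many types are present at time $t$.

Conversely, let $t\in Z(s)$ with $s<t$ and $s$ rational. Choose a rational $s'\in(s,t)$. At most $N_\infty(s,s')+1$ types are present at time $t$. This number is finite when $c>0$, because the coalescent then comes down from infinity [23]. Now apply Lemma 2.1. $\square$

## 3. Coupling of lookdown processes

The two lemmas of this section are versions, valid at all times simultaneously, of the coupling lemmas in Section 3 of [4].

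**Lemma 3.1.** *Deleting a set of reproduction and mutation points that is finite on bounded time intervals does not change $\mathcal Z$. Consequently, every event determined by $\mathcal Z$ has probability zero or one.*

**Proof.** By Lemma 2.2(b), we have $t\in\mathcal Z$ if and only if $t\in Z(s)$ for all $s<t$ close enough to $t$. We may thus assume that no point is deleted during $(s,t)$. A mutation at time $t$ plays no part in the definition. A reproduction point $(t,\pi)$ only replaces the index $n$ by $Y_n(\pi)$, which tends to infinity. It therefore does not affect whether $t\in Z(s)$.

Now group the points according to the least $n$ for which they affect the first $n$ levels. The groups are independent Poisson processes of finite rate, and $\mathcal Z$ is unchanged when finitely many groups are deleted. Kolmogorov's zero-one law applies. $\square$

**Lemma 3.2.** *Adding reproduction points can only decrease $N_n(s,t)$, and can only enlarge $\mathcal Z$.*

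**Proof.** Each map $m\mapsto Y_m(\pi)$ is nondecreasing and bounded by the identity. Inserting one more such map in a composition cannot increase the result. $\square$

## 4. Comparison with continuous-state branching processes

The generator of $(N_t)$ is
$$Gf(n)=c\binom n2\big(f(n-1)-f(n)\big)+\int E_x[f(Y_n)-f(n)]\,\nu(dx).$$
The chain is nonincreasing, so it visits finitely many states. If $W(t,n)$ is continuously differentiable in $t$ and $\partial_tW\ge GW-\theta nW$, then Dynkin's formula gives
$$W(t,n)\ge E_n\Big[W(0,N_t)\exp\Big(-\theta\int_0^tN_u\,du\Big)\Big]. \tag{7}$$
The same holds with both inequalities reversed. We begin with two estimates for a single jump.

**Lemma 4.1.** *Let $x\in\Delta$ and $\sigma=\sigma(x)$. Then*
$$E_x[n/Y_n-1]\le n\sigma. \tag{8}$$
*If $|x|\le1-\varepsilon$ and $r\ge0$, then, with $C$ depending only on $\varepsilon$ and $r$,*
$$E_x\big[(1-Y_n/n)^2(n/Y_n)^r\big]\le C\big(\sigma+\min(1,n^2\sigma^2)\big). \tag{9}$$

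**Proof.** Let $Q$ be the number of pairs in $\{1,\dots,n\}$ that share a block. Then $E_xQ=\binom n2\sigma$ and $n-Y_n\le Q$. The squares of the block sizes sum to $n+2Q$, so the Cauchy–Schwarz inequality gives $n^2\le Y_n(n+2Q)$. This proves (8).

Two pairs are equal, overlap in one point, or are disjoint. Since $\sum_ix_i^3\le\sigma^{3/2}$,
$$E_xQ^2\le\tfrac12n^2\sigma+n^3\sigma^{3/2}+\tfrac14n^4\sigma^2\le n^2(\sigma+n^2\sigma^2).$$
Together with $1-Y_n/n\le1$, this bounds the contribution to (9) of the event $\{Y_n\ge\varepsilon n/2\}$.

On the complementary event, the integrand is at most $n^rQ$. Given that one pair shares a color, the other $n-2$ integers are independently uncolored with probability at least $\varepsilon$. The contribution of this event is therefore at most
$$n^{r+2}\sigma\,P\big(\mathrm{Bin}(n-2,\varepsilon)<\varepsilon n/2\big)\le C\sigma.\qquad\square$$

The Laplace exponents $u_t(q)$ of the CSBP with mechanism $\psi$ solve $\partial_tu_t=-\psi(u_t)$ with $u_0(q)=q$. Put
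$$f(t,q)=\exp\Big(-\theta\int_0^tu_s(q)\,ds\Big)=\frac{h(u_t(q))}{h(q)}.$$
This is the Laplace transform at time $t$ of the CSBP started from zero with immigration at rate $\theta$ [16]. The next result is our main estimate.

**Proposition 4.2.** *Suppose that $c>0$ and that $\nu$ is carried by $\{|x|\le1-\varepsilon\}$ for some $\varepsilon>0$. For each $T$, uniformly in $n\ge1$ and $0\le t\le T$,*
$$a_n(t)\asymp f(t,n)\asymp\frac{h(\min(n,1/t))}{h(n)}.$$

**Proof.** The bounds $cq^2/2\le\psi(q)\le\Xi(\Delta)q^2/2$ give
$$\frac1n+\frac{ct}2\le\frac1{u_t(n)}\le\frac1n+\frac{\Xi(\Delta)t}2.$$
They also give $1\le h(\lambda q)/h(q)\le\lambda^p$ for $\lambda\ge1$. The second comparison follows.

For the first, write primes for derivatives in $q$. Since $u_t'=\psi(u_t)/\psi(q)\in(0,1]$, we have
$$-\frac{f'}f=\frac{\theta(q-u_t(q))}{\psi(q)}\in\Big[0,\frac pq\Big],\qquad \partial_tf=-\psi f'-\theta qf. \tag{10}$$
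Differentiating once more and using $q\psi'\le2\psi$ gives $|f''|\le(p^2+2p)f/q^2$. Also $f(t,q)\le(n/q)^pf(t,n)$ for $q\le n$. Taylor's formula now shows that, for $1\le m\le n$,
$$|f(t,m)-f(t,n)+(n-m)f'(t,n)|\le C(1-m/n)^2(n/m)^{p+2}f(t,n). \tag{11}$$

The mean rate of decrease of the chain is
$$\gamma_n=c\binom n2+\int\sum_i\big(nx_i-1+(1-x_i)^n\big)\,\nu(dx).$$
Since $0\le e^{-ny}-(1-y)^n\le ny^2/2$ for $y\in[0,1]$, we have $|\gamma_n-\psi(n)|\le n\,\Xi(\Delta)/2$. Combining this with (9), (10) and (11), we obtain
$$|\partial_tf-Gf+\theta nf|\le C_1e_nf,\qquad e_n=1+\int\min\big(1,n^2\sigma(x)^2\big)\,\nu(dx). \tag{12}$$

The errors $e_n$ may be unbounded. However, $\sum_n\min(n^{-2},\sigma^2)\le3\sigma$, so $\sum_ne_n/n^2<\infty$. This allows us to absorb them into the binary mergers. For $n\ge2$ let $\beta_n=C_1e_n/(c\binom n2)$, a summable sequence. Choose $n_0\ge1$ with $\beta_n\le1/2$ for $n>n_0$, and set
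$$g_n^\pm=\prod_{n_0<m\le n}(1\mp\beta_m)^{-1}.$$
Then $g^+$ is nondecreasing, $g^-$ is nonincreasing, and $g_n^\pm\asymp1$. For $n>n_0$ we have $g^\pm_{n-1}-g^\pm_n=\mp\beta_ng^\pm_n$.

If $q_{n,m}$ denotes the jump rates of the chain, then
$$G(fg^\pm)(n)=g_n^\pm\,Gf(n)+\sum_{m<n}q_{n,m}f(t,m)\,(g_m^\pm-g_n^\pm).$$
The sum vanishes for $n\le n_0$. For $n>n_0$, its terms all have the same sign. Keep only the term $m=n-1$, and use $q_{n,n-1}\ge c\binom n2$ and $f(t,n-1)\ge f(t,n)$. We see that the sum is at most $-C_1e_nfg_n^+$ for $g^+$, and at least $C_1e_nfg_n^-$ for $g^-$.

Let $C_2=C_1\max_{n\le n_0}e_n$ and $W^\pm=e^{\pm C_2t}fg^\pm$. By (12),
$$\partial_tW^+\ge GW^+-\theta nW^+,\qquad\partial_tW^-\le GW^--\theta nW^-.$$
Since $W^\pm(0,\cdot)\asymp1$, inequality (7) and its reverse give $a_n(t)\asymp f(t,n)$. $\square$

For general $\Xi$ we have a one-sided bound.

**Proposition 4.3.** *Let $\Xi$ satisfy (1). If $0<r\le1$ and $rc<2\theta$, then $a_n(t)=o(n^{-r})$ as $n\to\infty$, for each $t>0$.*

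**Proof.** Put $\eta_n=n^{-1}\int E_x[n/Y_n-1]\,\nu(dx)$. By (8), $n^{-1}E_x[n/Y_n-1]$ is at most $\sigma(x)$. It is also at most $E_x[1/Y_n]$, which tends to zero for $\nu$-almost every $x$ by (1). Hence $\eta_n\to0$ by dominated convergence.

Choose $\delta\in(0,1)$ with $(r+\delta)c/2+2\delta<\theta$. Define $\ell(1)=1$ and
$$\ell(n)=\min\Big\{(1+\delta/n)\,\ell(n-1),\ 1+\inf_{m\ge n}\eta_m^{-1/2}\Big\}.$$
Then $\ell$ is nondecreasing and unbounded, $\ell(n)/n$ is nonincreasing, and $\ell(n)\eta_n\to0$.

Let $\varphi(n)=n^{-r}/\ell(n)$. For $m\le n$,
$$\frac{\varphi(m)}{\varphi(n)}-1\le\frac nm\,\frac{\ell(n)}{\ell(m)}-1\le3\ell(n)\Big(\frac nm-1\Big).$$
For the last step, use $\ell(n)/\ell(m)\le n/m$ if $m\ge n/2$, and $n/m\le2(n/m-1)$ otherwise. Also $\varphi(n-1)/\varphi(n)\le1+(r+\delta+o(1))/n$. Therefore
$$\frac{G\varphi(n)}{\varphi(n)}\le\frac c2\big(r+\delta+o(1)\big)n+3\ell(n)\eta_n\,n\le(\theta-\delta)n+C.$$
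Applying (7) with $\theta-\delta$ in place of $\theta$ gives
$$E_n\Big[\varphi(N_t)\exp\Big(-(\theta-\delta)\int_0^tN_u\,du\Big)\Big]\le e^{Ct}\varphi(n).$$
Finally, $\varphi(m)\ge m^{-2}$, so
$$\exp\Big(-\delta\int_0^tN_u\,du\Big)\le e^{-\delta tN_t}\le C_t\,\varphi(N_t).$$
Hence $a_n(t)\le C_te^{Ct}\varphi(n)=o(n^{-r})$. $\square$

Taking $r$ small shows that $P(t\in Z(s))=0$ for all $s<t$. In particular, each fixed time is almost surely not exceptional.

## 5. Existence, Hausdorff dimension and polar sets

The first lemma gives upper bounds on hitting probabilities, and the second gives lower bounds.

**Lemma 5.1.** *Let $F\subset(0,\infty)$ be compact. Let $\tau$ be the first point of $Z(0)\cap F$, with $\tau=\infty$ if there is none, and let $\mu_F(ds)=P(\tau\in ds)$ on $F$. For all $n$ and $t$,*
$$\int_{[0,t]}a_n(t-s)\,\mu_F(ds)\le a_n(t).$$

**Proof.** The set $Z(0)\cap[0,t]$ is closed and is determined by the points up to time $t$. So $\tau$ is a stopping time for the Poisson processes.

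Whether $u\in Z(0)$ does not depend on a mutation point at time $u$. By the Mecke formula, the expected number of mutation points on a given level with times in $Z(0)$ is $\theta\int_0^\infty P(u\in Z(0))\,du=0$. Thus $\tau$ is almost surely not a mutation time.

By Lemma 2.2(c), the event $\{\tau\le t,\ t\in Z_n(\tau)\}$ therefore implies $t\in Z_n(0)$. Now use (6) and the strong Markov property at $\tau$. $\square$

**Lemma 5.2.** *Assume the hypotheses of Proposition 4.2, and let $\alpha\ge0$. Suppose that a compact set $F\subset(0,\infty)$ carries a probability measure $\mu$ with*
$$\iint h\big(1/|t-s|\big)\,|t-s|^{-\alpha}\,\mu(ds)\,\mu(dt)<\infty.$$
*Then, with positive probability, $Z(0)\cap F$ is nonempty and has Hausdorff dimension at least $\alpha$.*

**Proof.** Let $\mu_n(dt)=h(n)\mathbf 1_{Z_n(0)}(t)\,\mu(dt)$. By Proposition 4.2, $E\mu_n(F)\ge c_1>0$ for all $n$. For $s\le t$ in $F$, Lemma 2.2(b) and independence give
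$$P(s,t\in Z_n(0))\le a_n(s)\,a_n(t-s)\le C\,h\big(1/(t-s)\big)/h(n)^2.$$
So the expectations of $\mu_n(F)^2$ and of $I_\alpha(\mu_n)=\iint|t-s|^{-\alpha}\mu_n(ds)\mu_n(dt)$ are bounded in $n$.

By the Paley–Zygmund and Markov inequalities, there are $\kappa>0$ and $C'<\infty$ such that, for all $n$,
$$P\big(\mu_n(F)\ge c_1/2,\ I_\alpha(\mu_n)\le C'\big)\ge\kappa.$$
With probability at least $\kappa$, this event occurs for infinitely many $n$. Along such $n$ the masses are bounded, so a subsequence converges weakly to a nonzero measure of finite $\alpha$-energy. The limit is carried by each closed set $Z_m(0)\cap F$, and hence by $Z(0)\cap F$. The energy criterion for Hausdorff dimension completes the proof. $\square$

**Proof of Theorem 1.2.** Fix $0<t_0<T$ and $r\in(0,1]$ with $rc<2\theta$. Let $I=[t,t+1/n]$ with $t\ge t_0$. Since $a_n(s)\ge e^{-\theta ns}$, Lemma 5.1 at time $t+1/n$ and Proposition 4.3 give
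$$P(Z(0)\cap I\neq\emptyset)\le e^\theta a_n(t_0)=o(n^{-r}).$$
Cover $[t_0,T]$ by $O(n)$ such intervals. The expected number that meet $Z(0)$ is $o(n^{1-r})$.

If $2\theta>c$, take $r=1$ to see that $Z(0)\cap[t_0,T]$ is almost surely empty. If $2\theta\le c$, Fatou's lemma shows that this set has zero $(1-r)$-dimensional Hausdorff measure for every $r<p$. By stationarity and countable unions, the same conclusions hold for $\mathcal Z$. Lemma 2.3 transfers them to $\mathcal E$.

It remains to bound the dimension from below when $2\theta<c$. By Lemmas 2.3 and 3.2, it suffices to consider $\Xi=c\delta_0$, for which $h(q)=q^p$. Apply Lemma 5.2 to normalized Lebesgue measure on a compact interval $F\subset(0,\infty)$, with $0\le\alpha<1-p$. Then $\dim_H(\mathcal Z\cap F)\ge\alpha$ with positive probability, and so almost surely by Lemma 3.1. Let $\alpha\uparrow1-p$, and let $F$ range over intervals with rational endpoints. $\square$

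**Proof of Theorem 1.3.** By Lemma 2.3, $\mathcal E=\mathcal Z$. By (2) and Lemma 3.1, we may delete the reproduction points with $|x|>1-\varepsilon$. This changes $\psi(y)$ by $O(y)$, and so changes $y/\psi(y)$ by $O(y^{-2})$ as $y\to\infty$. Therefore $h$ changes by a bounded factor on each interval $[q_0,\infty)$ with $q_0>0$. We may thus assume the hypotheses of Proposition 4.2.

If $F$ carries a probability measure of finite energy, apply Lemma 5.2 with $\alpha=0$, followed by Lemma 3.1.

Conversely, suppose that $P(\mathcal Z\cap F\ne\emptyset)>0$. Then for some rationals $s<s'$, the set $Z(s)$ meets $F\cap[s',\infty)$ with positive probability. After a translation, we may assume that $Z(0)$ meets $F$ with positive probability, so that $\mu_F\neq0$.

Insert Proposition 4.2 into Lemma 5.1, multiply by $h(n)$, and let $n\to\infty$. Monotone convergence gives
$$\int_{[0,t]}h\big(1/(t-s)\big)\,\mu_F(ds)\le C,\qquad \min F\le t\le\max F+1. \tag{13}$$
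Integrating against $\mu_F(dt)$ and using symmetry shows that $\mu_F$ has finite energy. $\square$

**Proof of Theorem 1.1.** If $c=0$, then (3) fails, and $\mathcal E$ is empty by Theorem 1.2. Let $c>0$. The integral in (3) equals $\int_0^1h(1/t)\,dt$. If it is finite, Lebesgue measure on any compact interval has finite energy, so $\mathcal E$ is dense by Theorem 1.3.

Suppose instead that $\mathcal E$ is nonempty with positive probability. As in the preceding proof, (13) holds for some compact $F$ with $\mu_F\ne0$. Integrating it against Lebesgue measure gives $\mu_F(F)\int_0^1h(1/t)\,dt<\infty$. Hence (3) holds. $\square$

## 6. Number of types in a sample

We use the following theorem of Barral and Fan [1], in the case of arcs of length $p/j$.

**Theorem 6.1** (Barral and Fan). *Let $\omega_1,\omega_2,\dots$ be independent and uniform on $\mathbb R/\mathbb Z$. Let $D_n(t)$ be the number of $j\le n$ for which the arc $(\omega_j,\omega_j+p/j)$ contains $t$. For $b\ge0$, the set $\{t:D_n(t)/\log n\to b\}$ almost surely has Hausdorff dimension $d(b)$ if $d(b)>0$, and is almost surely empty if $d(b)<0$.*

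We first remove the large jumps. Let $K_n^s(t)$ count only those types, among the first $n$ levels at time $t$, that were created after time $s$. Then $K_n^s(t)\le K_n(t)$. If $c>0$ and $s<t$, the difference is bounded in $n$, since it is at most $N_\infty(s,t)$.

Delete the reproduction points with $x>1/2$, which have finite rate, and mark the resulting counts with a tilde. Given $t>0$, choose a rational $s\in(t-1,t)$, $s\ge0$, such that no point is deleted during $(s,t)$. Then $K_n^s(t)=\tilde K_n^s(t)$, unless a point $(t,\pi)$ is deleted. In that case $K_n^s(t)=\tilde K^s_{Y_n(\pi)}(t)$. The sequence $Y_n(\pi)$ takes every positive integer value, and $Y_n(\pi)/n\to1-x>0$. So in both cases the ratios of $K^s_n(t)$ and $\tilde K^s_n(t)$ to $\log n$ have the same limit, if either has one.

By stationarity and countable unions, it is now enough to study $K_n^0(t)$ for $t\in(0,1)$, with $\Lambda$ carried by $[0,1/2]$. We assume this for the rest of the section.

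Fix $t_0>0$ and $t\in[t_0,1]$. We say that an event holds *with overwhelming probability* if it fails with probability $O(n^{-M})$ for every $M$, uniformly in such $t$. For $k\le n$, let $T_k$ be the length of the interval $\{u\in(0,t):N_n(u,t)\ge k\}$, and put $L=\sum_kT_k$.

The *branch* of level $i$ is the part of its ancestral line during $(0,t)$ that is not shared with a lower level. The branches partition the genealogy of the sample. Their lengths are $T_1,\dots,T_n$ in some order, because $N_n(u,t)$ of them are present at time $u$. Given the reproduction points, the numbers $V_i$ of mutations on the branches are independent Poisson variables. If $V_i\ge1$, the type of level $i$ was created on its own branch. Hence
$$\sum_{i\le n}\mathbf 1_{\{V_i\ge1\}}\le K_n^0(t)\le\sum_{i\le n}V_i. \tag{14}$$

If $c>0$, Proposition 4.2, applied with any $\lambda>0$ in place of $\theta$, gives
$$E[e^{-\lambda L}]\le n^{-2\lambda/c+o(1)}, \tag{15}$$
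uniformly in $t\in[t_0,1]$.

**Lemma 6.2.** *Suppose $c>0$, and put $w_k=2/(ck)$. For every $\delta>0$, with overwhelming probability,*
$$\sum_{k\le n}|T_k-w_k|\le\delta\log n.$$

**Proof.** By (15) and Markov's inequality with $\lambda$ large, $L\ge(2/c-\delta)\log n$ with overwhelming probability. Since
$$\sum_k|T_k-w_k|=2\sum_k(T_k-w_k)^++\sum_kw_k-L,$$
it suffices to bound the positive parts.

Compare with Kingman's coalescent by Lemma 3.2. For $k\ge2$ we get $T_k\le\min(1,R_k)$, where $R_k=\sum_{j=k}^nX_j$ and the $X_j$ are independent exponential variables with rates $c\binom j2$. For small $\eta>0$,
$$\log E[e^{\eta k^2R_k}]\le\frac{2\eta k^2}{c(k-1)}+C\eta^2k.$$
Taking $\eta$ small in terms of $\delta$, we obtain $P(R_k>(1+\delta)w_k)\le Ce^{-\kappa k}$ for some $\kappa>0$. Put $m=\lceil(\log n)^2\rceil$. Then, with overwhelming probability, $R_k\le(1+\delta)w_k$ for all $k>m$.

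On this event, for any fixed integer $j_0\ge1$,
$$\sum_{k\le m}T_k\le j_0+mR_{m+1}+\sum_{j_0<j\le m}jX_j\le j_0+C+\sum_{j_0<j\le m}jX_j.$$
The variable $jX_j$ is exponential with rate $c(j-1)/2$. Given $\lambda>0$, take $j_0\ge4\lambda/c$. The last sum then has exponential moment of order $\lambda$ at most $Cm^{4\lambda/c}$. As $\lambda$ is arbitrary, $\sum_{k\le m}T_k\le\delta\log n$ with overwhelming probability.

Thus $\sum_k(T_k-w_k)^+\le\delta\log n+\delta\sum_kw_k$ with overwhelming probability. The lemma follows because $\delta$ is arbitrary. $\square$

**Lemma 6.3.** *Suppose $c>0$. Let $H_n(t)$ be the number of mutation points $(u,k)$ with $k\le n$ and $0<u<t<u+w_k$. Almost surely, for every $t_1\in(0,1)$,*
$$\sup_{t_1\le t\le1}|K_n^0(t)-H_n(t)|=o(\log n).$$

**Proof.** Take $t_0=t_1/2$ and fix $t\in[t_0,1]$. By (14),
$$|K_n^0(t)-H_n(t)|\le U+\sum_i(V_i-1)^+,$$
where $U$ is the number of mutation points counted by exactly one of $\sum_iV_i$ and $H_n(t)$. Given the reproduction points, $U$ is Poisson with mean at most $\theta\sum_k|T_k-w_k|$.

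A Poisson variable $V$ with mean $y\le\theta$ satisfies $Ee^{\lambda(V-1)^+}\le1+C_\lambda y^2$. Also $T_k^2\le2w_k^2+2|T_k-w_k|$, because $T_k\le1$. So both $U$ and $\sum_i(V_i-1)^+$ have conditional exponential moments of order $\lambda$ bounded by
$$\exp\Big(C_\lambda\Big(1+\sum_k|T_k-w_k|\Big)\Big).$$
Given $\delta$ and $M$, first choose $\lambda$ with $\lambda\delta/2>M+1$. Then apply Lemma 6.2 with $1/C_\lambda$ in place of $\delta$. Markov's inequality gives
$$P\big(|K_n^0(t)-H_n(t)|>\delta\log n\big)=O(n^{-M}).$$

By the Borel–Cantelli lemma, almost surely for large $n$ the difference is at most $\delta\log n$ at all endpoints of $n$-cells in $[t_0,1]$. The left and right endpoints of the intervals $(u,u+w_k)$ with $k\le n$ form two Poisson processes, each of intensity at most $\theta n$. The argument for (5) shows that eventually $H_n$ varies by at most $2$ in each $n$-cell in $[0,1]$. Together with (5), this extends the bound to all $t\in[t_1,1]$. $\square$

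**Proof of Theorem 1.4.** Suppose first that $c=0$. By Lemma 3.2, adding a Kingman component of mass $c'>0$ can only decrease $L$. So (15) holds with any $c'>0$ in place of $c$, and $Ee^{-\lambda L}$ decays faster than any power of $n$.

Put $\lambda=(1-e^{-1})(1-e^{-\theta})$. Since $T_k\le1$, (14) gives
$$E\big[e^{-K_n^0(t)}\big]\le E\Big[\prod_k\big(1-(1-e^{-1})(1-e^{-\theta T_k})\big)\Big]\le E[e^{-\lambda L}].$$
Thus, for every $A$, we have $K_n^0(t)\ge A\log n$ with overwhelming probability. A union bound over the endpoints of the $n$-cells, the Borel–Cantelli lemma and (5) prove (i).

Now let $c>0$. List the mutation points with times in $(0,1)$ as $(\omega_j,k_j)$, in increasing order of level and with ties broken at random. The $\omega_j$ are independent and uniform, and are independent of $(k_j)$. The number of these points on the first $k$ levels is a Poisson process in $k$ of rate $\theta$, observed at the integers. Hence, almost surely,
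$$k_j=j/\theta+O(j^{2/3}),\qquad w_{k_j}=p/j+O(j^{-4/3}).$$

Condition on $(k_j)$, and define
$$l_{j,n}=w_{k_j}\mathbf 1_{\{k_j\le n\}},\qquad l'_{j,n}=(p/j)\mathbf 1_{\{j\le n\}}.$$
Only $O(n)$ of these lengths are nonzero, and $\sum_j|l_{j,n}-l'_{j,n}|$ is bounded in $n$. For $t\le1$, the variable $H_n(t)$ counts the intervals $(\omega_j,\omega_j+l_{j,n})$ that contain $t$. Let $H_n'(t)$ be the same count with the lengths $l'_{j,n}$.

The $j$th terms of the two counts can differ somewhere in a given $n$-cell only if $\omega_j$ lies in a prescribed interval of length $|l_{j,n}-l'_{j,n}|+n^{-6}$. So the supremum of $|H_n-H_n'|$ over the cell is at most a sum of independent Bernoulli variables with bounded total mean. This sum exceeds $\delta\log n$ with probability $O(n^{-M})$ for every $M$. A union bound and the Borel–Cantelli lemma give
$$\sup_{0\le t\le1}|H_n(t)-H_n'(t)|=o(\log n)\quad\text{almost surely}.$$

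Finally, for $t\in(0,1)$, the count $H_n'(t)$ differs from the count $D_n(t)$ of Theorem 6.1 only through arcs that wrap around the circle and reach $t$. Such an arc has $p/j>t$, so there are finitely many of them. By Lemma 6.3, almost surely
$$K_n^0(t)-D_n(t)=o(\log n)\qquad\text{for every }t\in(0,1).$$
Part (ii) now follows from Theorem 6.1. $\square$
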